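\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{adjustbox}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\target}{\mathcal{T}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}

\begin{document}
\title{Solvability Modulo Every Integer Is Undecidable: Exponential Equations and Porous Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exponential Equations and Porous Invariants}
\institute{}
\maketitle

\begin{abstract}
Porous invariants use congruences to prove loops safe. We show that their existence is undecidable for deterministic, unguarded linear loops of fixed dimension with one read-only integer input and a hyperplane target. This holds both for $\Z$-semi-linear invariants and for all Presburger-definable invariants. The cause is arithmetic. Ax proved that one can decide whether a polynomial equation is solvable modulo every integer. We prove that this problem is undecidable for equations $P(x,y,x^y)=0$, already within a class whose solvability in integers is decidable. With nested exponentials it is undecidable in a single unknown. All of these results are unconditional.
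\end{abstract}

\section{Introduction}

We study certificates of non-reachability for deterministic integer loops whose update is linear, with coefficients that may depend on read-only inputs. Such a loop reads an integer vector $t$, starts from a fixed vector $x^{(0)}$, and repeatedly executes $x\leftarrow M(t)x$, where the entries of $M$ are integer polynomials. The standard way to show that it avoids a target is to exhibit a set of states that contains the initial states, is preserved by the update, and misses the target.

Lefaucheux, Ouaknine, Purser and Worrell~\cite{porous} investigated \emph{porous} sets of this kind, which combine linear constraints with congruences. Their two main domains are the $\Z$-semi-linear sets (finite unions of lattice cosets) and the $\N$-semi-linear sets (those definable in Presburger arithmetic). They proved $\N$-semi-linear invariant synthesis undecidable for \emph{nondeterministic} systems, where the choice of update selects tiles of a Post correspondence instance. For deterministic systems their results are positive: every unreachable point, and every unreachable full-dimensional lattice coset, is excluded by some porous invariant. They left hyperplane targets aside, because reaching a hyperplane is the Skolem Problem.

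A $\Z$-semi-linear invariant exists precisely when the target is unreachable modulo some integer (Lemma~\ref{lem:modulus}). Behind invariant synthesis there is thus a classical question.

\medskip\noindent\textbf{Meta Problem.} \emph{Given an equation $E=0$ in integer unknowns, decide whether the congruence $E\equiv0\pmod m$ is solvable for every $m\ge1$.}

\medskip\noindent
We call such an equation \emph{locally solvable}. The answer depends on the class of equations, and linear loops call for equations with an unknown in the exponent.

\begin{example}\label{ex:power}
The following loop maintains $z=t^n$.
\begin{center}
\begin{tabular}{l}
\texttt{input t; n = 0; z = 1}\\
\texttt{while 2z $\ne$ 3n + 4}\\
\qquad\texttt{z = t*z; n = n + 1}
\end{tabular}
\end{center}
It halts on no input. Modulo $2$, the exit condition makes $n$ even. Modulo $3$, it gives $t^n\equiv2$, which makes $n$ odd. The corresponding invariant is
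\[
z\equiv0\ \ \lor\ \ (n\text{ even}\land z\equiv1)\ \ \lor\ \ (n\text{ odd}\land z\equiv t)\pmod 3 .
\]
Neither prime suffices alone: the exponent carries information from one to the other. A search through the moduli finds such a proof whenever there is one. Our question is whether one can know when to stop searching.
\end{example}

Local solvability is usually the easier problem. Solvability of polynomial equations in integers is undecidable~\cite{matiyasevich}, whereas their local solvability is decidable by a theorem of Ax~\cite{ax67,ax68}. We show that a single power $x^y$ can reverse this situation.

\subsubsection*{Main Contributions.}
\begin{itemize}
\item It is undecidable whether $P(x,y,x^y)=0$ is locally solvable, where $P$ is an integer polynomial that is monic in its last variable (Theorem~\ref{thm:two}). Solvability of these equations in integers is decidable (Proposition~\ref{prop:global}). In particular, the least modulus that refutes such an equation has no computable bound.
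\item If exponentials may be nested, local solvability is undecidable for a single equation in \emph{one} unknown (Theorem~\ref{thm:one}).
\item Both $\Z$-semi-linear and $\N$-semi-linear invariant synthesis are undecidable for deterministic linear loops with one input, a hyperplane target, and fixed dimension. With two inputs, dimension $11$ suffices (Theorem~\ref{thm:invariants}).
\end{itemize}
Table~\ref{tab:results} places the last result in context. We do not settle the case of a hyperplane target and \emph{no} inputs.

A deterministic loop has no choices with which to guess a computation, so we let the modulus do the guessing. Each odd prime $p$ carries a cyclic group of roots of unity of $2$-power order. We colour its elements by the quadratic characters of a few fixed polynomials, and we show by Chebotarev's theorem that every colouring arises from some prime. A local rule forces a colouring to display an accepting computation. Our equation says that at each prime of a suitable kind the rule is broken somewhere, and the power $x^y$ certifies that the place where it is broken is a root of unity of the right sort.

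\begin{table}[t]
\centering
\begin{adjustbox}{width=\textwidth,center}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Deterministic systems} & \textbf{Target} & \textbf{Reachability} & \textbf{Separating invariant}\\ \hline
No inputs & point & Decidable~\cite{kannan} & $\N$-SL exists if unreachable~\cite{porous}\\ \hline
No inputs & hyperplane & Skolem Problem; see~\cite{kravatskiy} & Open\\ \hline
Inputs; eigenvalues $0$ or roots of unity & hyperplane & Undecidable~\cite{matiyasevich} & $\Z$-SL decidable (Prop.~\ref{prop:ax})\\ \hline
One input; the systems $\mathcal S_P$ of Sec.~\ref{sec:undec} & hyperplane & Decidable (Prop.~\ref{prop:global}) & $\Z$-SL, $\N$-SL undecidable (Thm.~\ref{thm:invariants})\\ \hline
\end{tabular}
\end{adjustbox}
\caption{Reachability compared with invariant synthesis. SL stands for semi-linear.}
\label{tab:results}
\end{table}

\subsection{Related Work}

Monniaux~\cite{monniaux} drew attention to the problem of deciding whether an abstract domain contains a separating invariant. His undecidability result simulates a machine by guarded transitions, and those of~\cite{fijalkow,porous} use nondeterministic choice. Our systems have neither. Linear dynamical systems with parameters were studied by Baier et al.~\cite{baier}, who proved point reachability decidable for one real parameter.

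Solvability of exponential Diophantine equations in integers is undecidable by Davis, Putnam and Robinson~\cite{dpr}. As the polynomial case shows, this does not determine the status of local solvability. For polynomials, Ax's theorem is complemented by an explicit criterion in one unknown~\cite{berend}, and by an analogue modulo primes for the integers of $\Q^{\mathrm{ab}}$~\cite{kartas}. Mariaule~\cite{mariaule} studies the decidability of exponentiation at one fixed prime, under a $p$-adic Schanuel conjecture.

For purely exponential equations with \emph{constant} bases, Skolem's conjecture predicts a local-global principle; see~\cite{schinzel,bertok,bacik}. The resulting search for a modulus underlies the conditional algorithm for the Skolem Problem in~\cite{bilu}. Decidability of the Skolem Problem itself was announced in December 2026 by several authors (see~\cite{kravatskiy} and the references there). Those arguments bound the zeros, and do not decide whether a modulus exists. We know of no earlier undecidability result for solvability of exponential Diophantine equations modulo every integer.

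Our proof builds on two older ideas. The first is to control power residues by Kummer theory and Chebotarev's theorem, as in Schinzel's work on exponential congruences~\cite{schinzel}. The second is to code subsets of a finite set by the power classes of translates. This goes back to Duret~\cite{duret}, and Cherlin and Jarden~\cite{cherlin} applied it to finite groups of roots of unity to prove certain first-order theories of fields with automorphisms undecidable. Here no quantifier alternation is available within an equation, so the subset must be coded by the prime itself, and one exponent must serve all primes at once.

\section{Preliminaries}

We write $\N=\{0,1,\dots\}$, put $0^0=1$, and let unknowns in exponents range over $\N$. We denote by $\Phi_e$ the $e$-th cyclotomic polynomial, by $\mu_e$ the group of complex $e$-th roots of unity, and by $v_p$ the $p$-adic valuation.

\begin{definition}[Parametric systems]
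A \emph{linear dynamical system} (LDS) of dimension $d$ with $r$ parameters consists of $x^{(0)}\in\Z^d$ and $M\in\Z[t_1,\dots,t_r]^{d\times d}$. Its states are the pairs $(t,x)\in\Z^{r+d}$, its initial states are those with $x=x^{(0)}$, and its update is $(t,x)\mapsto(t,M(t)x)$. The set of reachable states is denoted $\orbit$.
\end{definition}

\begin{definition}[Semi-linear sets]
Let $\mathbb K$ be $\Z$ or $\N$. A set is \emph{$\mathbb K$-semi-linear} if it is a finite union of sets $b+p_1\mathbb K+\dots+p_l\mathbb K$, where $b$ and the $p_i$ are integer vectors.
\end{definition}

Every $\Z$-semi-linear set is $\N$-semi-linear. By quantifier elimination for Presburger arithmetic, every $\N$-semi-linear set is a Boolean combination of linear inequalities and linear congruences.

\begin{definition}[Invariant synthesis]
Given an LDS and a target $\target\subseteq\Z^{r+d}$, a \emph{separating invariant} is a set of states that contains the initial states, is closed under the update, and is disjoint from $\target$. The \emph{$\mathbb K$-semi-linear invariant synthesis problem} asks whether some $\mathbb K$-semi-linear set is a separating invariant.
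\end{definition}

\paragraph{Profinite exponents.}
Let $\Z_p$ be the ring of $p$-adic integers. The positive integers are dense in $\Zhat=\prod_p\Z_p$. As $\Z_p^\times$ is a profinite group, $(x,y)\mapsto x^y$ extends continuously to $\Z_p^\times\times\Zhat$.

Let $p$ be odd and $k=v_p(p-1)$. Then $\Z_p^\times=U_p\times V_p$, where $U_p$ is cyclic of order $2^k$ and all finite quotients of $V_p$ have odd order. Reduction modulo $p$ identifies $U_p$ with the Sylow $2$-subgroup of $\F_p^\times$. A unit is a square in $\Z_p$ if and only if it is a square modulo $p$, and an element of $U_p$ is a non-square if and only if it generates $U_p$. If $y\in\Zhat$ has $y_2=0$ and $y_q\in\Z_q^\times$ for all odd $q$, then $x\mapsto x^y$ is trivial on $U_p$ and bijective on $V_p$.

\paragraph{Two classical theorems.}
We use the following standard facts (see, e.g.,~\cite{neukirch}).
\begin{itemize}
\item \emph{Kummer theory.} Let $F\supseteq\mu_e$ be a number field, and let $\alpha_1,\dots,\alpha_l$ generate a subgroup of $F^\times/F^{\times e}$ isomorphic to $(\Z/e\Z)^l$. Then the automorphisms of $F(\alpha_1^{1/e},\dots,\alpha_l^{1/e})$ over $F$ multiply the $l$ radicals by arbitrary elements of $\mu_e$.
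\item \emph{Chebotarev's theorem.} Let $K/\Q$ be a finite Galois extension and $\sigma$ an automorphism of $K$. Then there are infinitely many primes $p$ below a prime $\mathfrak p$ of $K$ such that $\sigma\alpha\equiv\alpha^p\pmod{\mathfrak p}$ for all algebraic integers $\alpha\in K$.
\end{itemize}

\section{Computing on Roots of Unity}

\subsection{A local rule for cyclic 2-groups}\label{sec:rule}

Fix a deterministic Turing machine with tape cells $1,2,\dots$ and a distinguished state $q_*$. It starts on cell $1$ of a blank tape, never halts, and never leaves the tape. Let
\[
H=\{N\ge1\mid\text{at some time the machine is in state }q_*\text{ on cell }N\}.
\]
We choose the machine so that $H$ is $\Sigma_1$-complete: it enumerates a $\Sigma_1$-complete set, and for each element $N$ it walks to cell $N$ and passes through $q_*$.

Write the configuration at time $\tau$ as a word $C_\tau=\lend\,a_1\cdots a_{\tau+1}\,\rend$ with positions $0,\dots,\tau+2$. The letter $a_i$ records the content of cell $i$, and also the state if the head is there. Let $\Gamma$ be the alphabet of these words, including the end markers. Let $\Sigma$ be a set of \emph{colours} that contains $\Gamma$ and two further symbols $\bot,\top$. After padding we identify $\Sigma$ with $\{0,1\}^s$. There is a function $\delta\colon\Sigma^3\to\Sigma$ such that
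\begin{equation}\label{eq:delta}
C_{\tau+1}(i+1)=\delta\bigl(C_\tau(i),C_\tau(i+1),C_\tau(i+2)\bigr)\qquad(0\le i\le\tau+2),
\end{equation}
whatever colours are placed at the positions of $C_\tau$ beyond $\rend$. Indeed, if the first argument is $\rend$ then $\delta$ returns $\rend$. Otherwise, if the second is $\rend$ then it returns a new blank cell, with the head if the head enters from the left. In all other cases it applies the transition table.

Let $U$ be a multiplicative cyclic group of order $2^k\ge2$, and write $-1$ for its element of order two. We call the elements of $U$ \emph{sites}. Given $N\ge1$, a colouring $c\colon U\to\Sigma$ \emph{obeys the rule} at the site $\xi$ if the following hold.
\begin{description}
\item[(R1)] If $c(-\xi^8)=c(1)$, then $c(\xi^e)\,c(\xi^{3e})\,c(\xi^{9e})=C_0$ for some $e\in\{1,3,\dots,15\}$.
\item[(R2)] If $c(\xi^2)=\lend$, then $c(\xi)=\lend$ or $c(-\xi)=\lend$.
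\item[(R3)] If $c(\xi),c(\xi^2)\in\Gamma$, then $c(\xi^3)=\delta\bigl(c(\xi^2),c(\xi^6),c(\xi^{18})\bigr)$.
\item[(R4)] If $\xi$ generates $U$, then $c(\xi^{2^{N+2}})\ne c(1)$. If in addition $c(\xi)=\lend$, then $c(\xi^{3^N})$ records the state $q_*$.
\end{description}
The colouring is \emph{valid} if it obeys the rule at every site. Informally, cubing moves one cell to the right and squaring moves one step back in time.

\begin{lemma}\label{lem:rule}
We have $N\in H$ if and only if some cyclic group of order $2^k\ge2$ has a valid colouring. Any such group has $k\ge4$.
\end{lemma}

\begin{proof}
Say that $\xi$ \emph{spells} $C_\tau$ if $c(\xi^{3^i})=C_\tau(i)$ for $0\le i\le\tau+2$.

Let $c$ be valid. Applying (R4) to a generator gives $k\ge N+3\ge4$. We show that for each $\tau\le k-4$ some site $\xi_\tau$ of order $2^{\tau+4}$ spells $C_\tau$. For $\tau=0$, apply (R1) to a site of order $16$. If $\tau<k-4$, then $\xi_\tau$ is a square, and by (R2) it has a square root $\xi_{\tau+1}$ of colour $\lend$. Apply (R3) at $\xi_{\tau+1}^{3^i}$ for $i=0,\dots,\tau+2$ in turn. By~\eqref{eq:delta}, the site $\xi_{\tau+1}$ spells $C_{\tau+1}$. Finally, $\xi_{k-4}$ is a generator and $N\le k-3$, so (R4) shows that $C_{k-4}(N)$ records $q_*$. Thus $N\in H$.

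Conversely, suppose that the machine is in state $q_*$ on cell $N$ at time $T$. Then $N\le T+1$. Put $k=T+4$, choose a generator $\zeta$, and let $\xi_\tau=\zeta^{2^{T-\tau}}$ for $0\le\tau\le T$. The order of $3$ modulo $2^{\tau+4}$ is $2^{\tau+2}\ge\tau+4$, so the sites $\xi_\tau^{3^i}$ with $0\le i\le\tau+3$ are pairwise distinct. Let each $\xi_\tau$ spell $C_\tau$, give the site $1$ the colour $\top$, and give all other sites the colour $\bot$.

The premise of (R1) holds only if $\xi$ has order $16$, and then $\xi_0$ is an odd power of $\xi$. The premise of (R2) holds only if $\xi=\pm\xi_{\tau+1}$ with $0\le\tau<T$. The premise of (R3) holds only if $\xi=\xi_{\tau+1}^{3^i}$ with $0\le\tau<T$ and $i\le\tau+2$, and then the conclusion is~\eqref{eq:delta}. Lastly, (R4) holds because $N+2<k$ and $\xi_T$ is the only generator of colour $\lend$.
\qed\end{proof}

The rule at $\xi$ inspects whether $\xi$ is a generator, and the colours of sites $\kappa_1(\xi),\dots,\kappa_h(\xi)$, where each $\kappa_j$ is a monomial $\pm X^e$. These data form a string of $J+1$ bits, with $J=hs$, which we call the \emph{pattern} at $\xi$. Its first bit is $1$ for generators. The rule is broken exactly when the pattern belongs to a certain set $\mathcal F$ of \emph{forbidden} patterns. Neither $J$ nor $\mathcal F$ depends on $N$; only the exponents of two of the monomials do.

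\subsection{Every colouring comes from a prime}

Put $a=438=2\cdot3\cdot73$, and for $i\ge1$ let
\[
f_i(X)=\Phi_{3^{i+1}}(aX)=(aX)^{2\cdot3^i}+(aX)^{3^i}+1 .
\]
The prime $73$ will serve as a fixed quadratic non-residue. It is convenient because $73\equiv1\pmod{72}$. The point of the next lemma is that the polynomials $f_i$ do not depend on $k$.

\begin{lemma}\label{lem:prescribe}
Let $k\ge2$ and $s'\ge1$, and let $c\colon\mu_{2^k}\to\{0,1\}^{s'}$ be arbitrary. There are infinitely many primes $p$ with the following properties.
\begin{enumerate}
\item $v_2(p-1)=k$, $p\equiv4\pmod9$, and $73$ is a non-square modulo $p$.
\item There is an isomorphism $\iota\colon\mu_{2^k}\to U_p$ such that, modulo $p$, the value $f_i(\iota\xi)$ is a nonzero $2^k$-th power whenever $c(\xi)_i=0$, and a non-square whenever $c(\xi)_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=2^{k+1}\cdot9\cdot73$ and $F=\Q(\mu_n)$. Only primes dividing $a$ ramify in $F$. Consider the numbers $f_i(\xi)$, indexed by the pairs $(i,\xi)$ with $1\le i\le s'$ and $\xi\in\mu_{2^k}$. We claim that for each pair there is a prime of $F$ at which $f_i(\xi)$ has odd valuation and all the other numbers are units.

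Let $\xi$ have order $2^j$, and put $e=2^j3^{i+1}$. Then
\begin{equation}\label{eq:norm}
\prod_{\xi'\text{ of order }2^j}f_i(\xi')=\Phi_e(a).
\end{equation}
This integer has the form $A^2\pm A+1$, where $A\ge2$ is a power of $a$. It lies strictly between consecutive squares, so some prime $\ell$ divides it to an odd power. Since $\ell\nmid a$, the prime $\ell$ is unramified in $F$ and is neither $2$ nor $3$. Let $\mathfrak l$ be a prime of $F$ above $\ell$. If $\mathfrak l$ divides $f_{i'}(\xi')$, then $a\xi'$ has order $3^{i'+1}$ modulo $\mathfrak l$. Hence $\xi'^{-1}$ and $a\xi'$ are the $2$-primary and $3$-primary components of $a$ modulo $\mathfrak l$. As the elements of $\mu_{2^k}$ are distinct modulo $\mathfrak l$, this determines the pair $(i',\xi')$. By~\eqref{eq:norm}, exactly one of our numbers is therefore divisible by $\mathfrak l$. It has odd valuation, and it equals $f_i(\xi')$ for some conjugate $\xi'$ of $\xi$. Replacing $\mathfrak l$ by a conjugate proves the claim.

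The numbers $f_i(\xi)$ are thus independent modulo squares. They are also independent modulo $2^k$-th powers. Otherwise some product $\prod f_i(\xi)^{2^ve_{i,\xi}}$, with $v<k$ and some $e_{i,\xi}$ odd, would be a $2^k$-th power. Then $\prod f_i(\xi)^{e_{i,\xi}}$ would be a square times an element of $\mu_{2^v}$, and hence a square in $F$.

Choose a $2^k$-th root $\rho_{i,\xi}$ of each $f_i(\xi)$, and let $K$ be the field that these generate over $F$. It is Galois over $\Q$. Choose an integer $b$ with
\[
b\equiv1+2^k\pmod{2^{k+1}},\qquad b\equiv4\pmod9,\qquad b\equiv5\pmod{73}.
\]
The automorphism of $F$ that raises the elements of $\mu_n$ to the power $b$ fixes every $f_i(\xi)$. By Kummer theory it has an extension $\sigma$ to $K$ such that $\sigma\rho_{i,\xi}/\rho_{i,\xi}$ equals $1$ if $c(\xi)_i=0$, and has order $2^k$ if $c(\xi)_i=1$.

Apply Chebotarev's theorem to $\sigma$, discarding the finitely many $\mathfrak p$ that divide $a$ or some $f_i(\xi)$. Then $p\equiv b\pmod n$. Since $5$ is a non-square modulo $73$, quadratic reciprocity gives item~1. Let $\iota$ be reduction modulo $\mathfrak p$. Item~2 follows from
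\[
f_i(\xi)^{(p-1)/2^k}=\rho_{i,\xi}^{\,p-1}\equiv\sigma\rho_{i,\xi}/\rho_{i,\xi}\pmod{\mathfrak p}.
\]
\qed\end{proof}

\section{Solvability Modulo Every Integer}

\subsection{Equations in $x$, $y$ and $x^y$}

\begin{theorem}\label{thm:two}
There are a constant $B$ and an algorithm that computes from $N\ge1$ a polynomial $P\in\Z[X,Y,Z]$, monic of degree $8$ in $Z$ and of degree at most $B$ in $Y$, with the following properties.
\begin{enumerate}
\item If $N\notin H$, then for every $m\ge1$ there are positive integers $x,y$ such that $P(x,y,x^y)\equiv0\pmod m$.
\item If $N\in H$, then there is an $m$ such that $P(x,y',x^y)\not\equiv0\pmod m$ for all $x,y'\in\Z$ and $y\in\N$.
\item $P$ has no zero in $\Z^3$.
\end{enumerate}
Consequently, local solvability of equations $P(x,y,x^y)=0$ is $\Pi_1$-complete. So is that of equations $P(x,y',x^y)=0$, in which $y$ occurs only as an exponent.
\end{theorem}

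We first express a violation of the rule by a polynomial equation. We then use the exponent to confine this equation to the sites.

\subsubsection{Detecting violations.}
Call a prime $p$ \emph{coding} if $p\equiv4$ or $7\pmod9$ and $73$ is a non-square modulo $p$. The field $\F_p$ then has no element of order $9$, so $f_i(\xi)$ is a unit for every $\xi\in U_p$. Define $c_p\colon U_p\to\{0,1\}^s=\Sigma$ by setting $c_p(\xi)_i=1$ exactly when $f_i(\xi)$ is a non-square.

Let $g_0=X$, and let $g_1,\dots,g_J$ be the polynomials $f_i(\kappa_j(X))$ for $i\le s$ and $j\le h$, listed in the order of the bits of a pattern. For a pattern $\pi$ put $R_{\pi,\nu}=73^{\pi_\nu}g_\nu$. At a coding prime,
\begin{equation}\label{eq:pattern}
c_p\text{ has pattern }\pi\text{ at }\xi\iff R_{\pi,0}(\xi),\dots,R_{\pi,J}(\xi)\text{ are all squares}.
\end{equation}
Fix an integer $\Lambda\ge2$ such that $1\le|R_{\pi,\nu}|\le(\Lambda-1)^2$ on the complex unit circle, for all $\pi$ and $\nu$. For a nonempty set $S\subseteq\{0,\dots,J\}$ define
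\[
G_\pi(X,Y)=\prod_{\pm}\Bigl(Y-\sum_{\nu=0}^J\pm\Lambda^\nu\sqrt{R_{\pi,\nu}}\Bigr),\qquad
E_{\pi,S}(X)=\prod_{\pm}\ \sum_{\nu\in S}\pm\Lambda^\nu\sqrt{R_{\pi,\nu}},
\]
where the products run over all choices of signs. Both are even in each square root, so both are integer polynomials. Moreover, $E_{\pi,S}$ has no zero on the unit circle. There, the term with $\nu=\max S$ has modulus at least $\Lambda^\nu$, while the other terms contribute at most $(\Lambda-1)(1+\dots+\Lambda^{\nu-1})=\Lambda^\nu-1$. Put
\[
G(X,Y)=\prod_{\pi\in\mathcal F}G_\pi(X,Y)\,G_\pi(X,Y-1).
\]
The degree of $G$ in $Y$ does not depend on $N$.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item If $N\notin H$, then for every coding prime $p$ there are $\xi\in U_p$ and $\eta\in\Z_p^\times$ such that $G(\xi,\eta)=0$.
\item If $N\in H$, then there is a coding prime $p\equiv1\pmod4$ such that $G(\xi,\eta)\ne0$ in $\F_p$ for all $\xi\in U_p$ and $\eta\in\F_p$.
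\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:rule}, the colouring $c_p$ has a forbidden pattern $\pi$ at some site $\xi$. By~\eqref{eq:pattern}, the polynomial $G_\pi(\xi,Y)$ has a root $\theta\in\Z_p$. One of $\theta$ and $\theta+1$ is a unit, and we take it as $\eta$.

(2) Take a valid colouring $c$ of $\mu_{2^k}$, with $k\ge4$. The resultants of $X^{2^k}-1$ with the polynomials $E_{\pi,S}$ are nonzero integers. Choose a prime $p$ from Lemma~\ref{lem:prescribe} that divides none of them. Then $p$ is coding, $p\equiv1\pmod4$, and $c_p$ is valid because $c_p\circ\iota=c$.

Suppose that $G_\pi(\xi,\eta)=0$ in $\F_p$, with $\pi\in\mathcal F$, $\xi\in U_p$ and $\eta\in\F_p$. In the algebraic closure of $\F_p$ we have $\eta=\sum_\nu\Lambda^\nu\rho_\nu$, where $\rho_\nu^2=R_{\pi,\nu}(\xi)$. Let $S$ be the set of $\nu$ for which $R_{\pi,\nu}(\xi)$ is a non-square. The pattern at $\xi$ is not $\pi$, so $S$ is nonempty by~\eqref{eq:pattern}. Now $\rho_\nu^p=-\rho_\nu$ for $\nu\in S$, and $\rho_\nu^p=\rho_\nu$ otherwise. Hence
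\[
0=\eta-\eta^p=2\sum_{\nu\in S}\Lambda^\nu\rho_\nu .
\]
So $\xi$ is a common root of $E_{\pi,S}$ and $X^{2^k}-1$ in $\F_p$, contrary to the choice of $p$.
\qed\end{proof}

\subsubsection{The equation.}
Write $\langle A,A'\rangle=A^2-73A'^2$. Over $\Z$, and modulo any prime at which $73$ is a non-square, this vanishes only when $A$ and $A'$ both do. Let $D(Y)=(Y^2-73)(Y^2-219)\Phi_9(Y)$, noting that $219=3\cdot73$. Define $P=P_1P_2P_3$, where
\begin{align*}
P_1&=\langle Z-1,\ (X^2-73)D(Y)\rangle,\\
P_2&=\langle Z-4,\ Y^2+219\rangle,\\
P_3&=\langle Z^2+Z+1,\ G(X^3,Y)\rangle .
\end{align*}
The factor $P_3$ exhibits a violation at the coding primes. The factor $P_2$ acts at a second family of primes and keeps unwanted prime factors out of the exponent. The factor $P_1$ takes care of all other primes.

\begin{proof}[of Theorem~\ref{thm:two}]
The assertions about degrees are clear. Item~3 holds because none of $(X^2-73)D(Y)$, $Y^2+219$ and $Z^2+Z+1$ has an integer zero.

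\smallskip\noindent\emph{Item 1.}
Let $N\notin H$. We construct $y\in\Zhat$, and units $x_p\in\Z_p^\times$, such that $P(x_p,y_p,x_p^y)=0$ for every prime $p$. Item~1 then follows by continuity, on approximating $(x_p)_p$ and $y$ by positive integers.

In each of the four cases below, $y_p$ is chosen without reference to other primes, with $y_2=0$ and with $y_p$ a unit for odd $p$. We may therefore regard all of $y$ as known when we choose $x_p$.
\begin{itemize}
\item Let $p=2$. Take $y_2=0$ and $x_2=\sqrt{73}\in\Z_2^\times$. As $\Z_2^\times$ is a pro-$2$ group, $x_2^y=1$, and $P_1$ vanishes.
\item Let $p$ be odd, and suppose that $73$ or $219$ is a nonzero square modulo $p$, or that $p\equiv1\pmod9$. This includes $p=3$ and $p=73$. Take for $y_p$ a unit root of $D$, and take $x_p=1$. Again $P_1$ vanishes.
\end{itemize}
At each remaining prime, $73$ and $219$ are non-squares. So $3$ is a square, and $p\equiv\pm1\pmod{12}$. Also $p\not\equiv1\pmod9$.
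\begin{itemize}
\item Let $p\equiv11\pmod{12}$. Then $-219$ is a nonzero square, and we take $y_p=\sqrt{-219}$. Here $U_p=\{\pm1\}$, so $4\in V_p$. Hence $x_p^y=4$ for some unit $x_p$, and $P_2$ vanishes.
\item Let $p\equiv1\pmod{12}$. Then $p$ is coding. Take $\xi,\eta$ from Lemma~\ref{lem:detect}(1) and put $y_p=\eta$. Let $\xi'$ be the cube root of $\xi$ in $U_p$, let $\varrho\in\Z_p$ be a primitive cube root of unity, and put $x_p=\varrho\xi'$. Then $x_p^3=\xi$. Moreover $x_p^y=\varrho^y$ is a primitive cube root of unity, because $y_3$ is a unit. So $P_3$ vanishes.
\end{itemize}

\smallskip\noindent\emph{Item 2.}
Let $N\in H$, and let $p_0$ be the prime from Lemma~\ref{lem:detect}(2). Then $p_0\equiv1\pmod{12}$. Let $q\ge5$ be a prime factor of $p_0-1$. We have $q\ne73$, since $p_0$ is a non-square modulo $73$. There is a prime $p_q$ with
\[
p_q\equiv11\pmod{12},\qquad p_q\equiv5\pmod{73},\qquad p_q\equiv1\pmod q,
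\]
modulo which $2$ is not a $q$-th power. To see this, note that the congruences specify an automorphism of $\Q(\mu_{12\cdot73\cdot q})$ that fixes $\mu_q$. This field is abelian, so it contains no $q$-th root of $2$. By Kummer theory the automorphism has an extension that moves $2^{1/q}$, and we apply Chebotarev's theorem to that extension.

Let $m$ be the product of $p_0$ and all the $p_q$, and suppose that $m$ divides $P(x,y',x^y)$. Modulo each prime factor of $m$, both $73$ and $219$ are non-squares and $\Phi_9$ has no root. So $P_1$ vanishes modulo none of them.

Modulo $p_q$, the polynomial $Z^2+Z+1$ has no root, so $P_2$ must vanish. Thus $x^y\equiv4$. As $4$ is not a $q$-th power modulo $p_q$, we conclude that $q\nmid y$.

Modulo $p_0$, the number $-219$ is a non-square, so $P_3$ must vanish. Thus $x^y$ is a primitive cube root of unity, and $G(x^3,y')\equiv0$. In particular $y\ge1$, $x$ is a unit, and the order of $x$ divides $\gcd(3y,p_0-1)$. This gcd has no prime factor $q\ge5$, and it is not divisible by $9$. Hence $x^3\in U_{p_0}$, contrary to the choice of $p_0$.

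\smallskip
Items 1 and 2 give $\Pi_1$-hardness of both problems. Both belong to $\Pi_1$: for fixed $m$ and $x$, the pairs $(y\bmod m,\ x^y\bmod m)$ form an orbit of a map on a finite set, and so can be listed.
\qed\end{proof}

By contrast, the problem over the integers is easy.

\begin{proposition}\label{prop:global}
Given $P\in\Z[X,Y,Z]$ monic in $Z$, it is decidable whether $P(x,y,x^y)=0$ for some $x\in\Z$ and $y\in\N$.
\end{proposition}

\begin{proof}
By Cauchy's bound on roots, there are computable $C$ and $e$ such that every solution with $|x|\ge2$ satisfies $|x|^y\le C|x|^e(y+1)^e$. Hence $y\le e$ or $2^{y-e}\le C(y+1)^e$, which bounds $y$. Each fixed $y$ leaves a polynomial equation in $x$. For $|x|\le1$ and $y\ge1$, the value $x^y$ depends only on $x$ and the parity of $y$, which leaves polynomial equations in $y$.
\qed\end{proof}

\subsection{Equations in one unknown}

Let $n$ range over the integers $n\ge2$, and abbreviate
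\[
\varepsilon=n^n,\qquad\omega=n(n^n-1).
\]
A \emph{term} is built from $n$ and integer constants by addition, multiplication, and raising to any of the four positive exponents $n$, $\varepsilon$, $\omega$ and $\omega+1-\varepsilon=(n-1)(n^n-1)$.

\begin{theorem}\label{thm:one}
It is undecidable whether a given term $E(n)$ has, for every $m\ge1$, a value divisible by $m$.
\end{theorem}

\begin{proof}
There is no longer an unknown to hold square roots, so we read colours from multiplicative orders instead.

\smallskip\noindent\emph{Bad sites.}
Let $p\nmid146$ be a prime. For $\xi\in U_p$ and $1\le i\le s+1$, let the $i$-th bit of $\xi$ be $1$ if $f_i(\xi)$ is nonzero of even order modulo $p$, and $0$ otherwise. The first $s$ bits colour $U_p$. We call $\xi$ \emph{flagged} if its last bit is $1$. Let $\gamma_p$ be the component of $73$ in $U_p$. A site $\xi$ is \emph{bad} if one of the following holds:
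\begin{itemize}
\item $\gamma_p=1$, or $\gamma_p$ is not flagged;
\item $\xi$ is flagged, but $\xi^3$ or $\xi^5$ is not;
\item the rule is broken at $\xi$, when ``$\xi$ generates $U$'' is read as ``$\xi$ is flagged''.
\end{itemize}
Suppose that $p$ has no bad site. Since $3$ and $5$ generate the units modulo every power of $2$, all generators of the nontrivial group generated by $\gamma_p$ are flagged. The colouring is then valid on that group, so $N\in H$.

Conversely, let $N\in H$. Extend a valid colouring by a bit that flags exactly the generators, and apply Lemma~\ref{lem:prescribe} with $s'=s+1$. Modulo the resulting prime $p$, nonzero $2^k$-th powers have odd order, non-squares have even order, and $\gamma_p$ generates $U_p$. So $p$ has no bad site. In summary, $N\notin H$ if and only if every prime $p\nmid146$ has a bad site.

\smallskip\noindent\emph{The term.}
For a term $A$ write $[A]=A^\omega$, and put $\gamma=73^{\omega+1-\varepsilon}$. Consider the \emph{brackets}
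\[
[2],\quad[146],\quad[n],\quad[\gamma-1],\quad[f_i(A)^\varepsilon-f_i(A)],
\]
where $1\le i\le s+1$ and $A$ ranges over $\gamma,n,n^3,n^5,\kappa_1(n),\dots,\kappa_h(n)$. Interpret $[\gamma-1]$ as the truth value of $\gamma_p\ne1$, and the last bracket as the $i$-th bit of $A$. Then ``$n$ is bad'' is a Boolean function of the brackets. By interpolation, compute an integer polynomial $W$ in the brackets which, on values in $\{0,1\}$, equals $0$ if
\begin{equation}\label{eq:W}
[n]=[2]\quad\text{and}\quad\bigl([146]=0\ \text{ or }\ n\text{ is bad}\bigr),
\end{equation}
and equals $1$ otherwise. Put
\[
E(n)=2\omega(2^\omega-1)+W^{2n}.
\]
We show that $E=0$ is locally solvable if and only if every $p\nmid146$ has a bad site.

\smallskip\noindent\emph{From bad sites to solutions.}
Let $\nu\in\Zhat$ have $\nu_2=0$ and $\nu_{73}=1$, and let $\nu_p\in U_p$ be a bad site for every other $p$. Let $n$ tend to infinity through integers that converge to $\nu$. Then $\varepsilon\to0$ in $\Z_2$ and $\varepsilon\to1$ in $\Z_p$ for odd $p$, so $\omega\to0$ in $\Zhat$. All four exponents converge in $\Zhat$ and tend to infinity, so every term converges in every $\Z_p$.

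A bracket $[A]$ tends to $1$ if $A$ tends to a unit, and to $0$ otherwise. For odd $p$, if $A$ tends to a unit, then $A^\varepsilon$ tends to the component of that unit in $V_p$. Hence for $p\nmid146$ we have $\gamma\to\gamma_p$, and the brackets tend to their intended values. The limits of the brackets therefore satisfy~\eqref{eq:W} at every prime. So $W\to0$ and $E(n)\to0$ in $\Zhat$.

\smallskip\noindent\emph{From solutions to bad sites.}
Let $n$ run through a sequence along which $E(n)\to0$ in $\Zhat$. As $E$ is positive, $n\to\infty$. We prove by induction on the prime $q$ that $q\mid W$ eventually, and that $\omega\to0$ in $\Z_q$.

By the hypothesis for smaller primes, eventually $q-1$ divides $\omega$. Then $q$ divides $2(2^\omega-1)$, and hence eventually divides $W$. So $W^{2n}\to0$ in $\Z_q$, and therefore $2\omega(2^\omega-1)\to0$ in $\Z_q$. The valuation of this number is $1+v_2(\omega)$ if $q=2$, and $2v_q(\omega)+v_q(2^{q-1}-1)$ if $q$ is odd. Thus $\omega\to0$ in $\Z_q$, which completes the induction.

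Fix $p\nmid146$, let $k=v_2(p-1)$, and take $n$ far along the sequence. Modulo each prime factor of $p(p-1)$, every bracket $[A]$ equals the truth value of $A\not\equiv0$, and~\eqref{eq:W} holds. So $n$ is even, and coprime to the odd part of $p(p-1)$. Since $p(p-1)$ divides $\omega=n(\varepsilon-1)$, it follows that $2^k\mid n$, and that $\varepsilon\equiv1$ modulo the odd part of $p(p-1)$. In particular $n^n\equiv1\pmod p$, so the order of $n$ modulo $p$ is a power of $2$. That is, $n$ is a site. Moreover, raising to the power $\varepsilon$ extracts the odd-order component in $\F_p^\times$, and $\gamma\equiv\gamma_p$. The brackets thus have their intended values modulo $p$, and~\eqref{eq:W} says that the site $n$ is bad.
\qed\end{proof}

\section{Porous Invariants for Parametric Systems}

\subsection{Invariants and moduli}

\begin{lemma}\label{lem:modulus}
An LDS with a $\Z$-semi-linear target $\target$ has a $\Z$-semi-linear separating invariant if and only if $\orbit+m\Z^{r+d}$ is disjoint from $\target$ for some $m\ge1$.
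\end{lemma}

\begin{proof}
The set $\orbit+m\Z^{r+d}$ is $\Z$-semi-linear. It is closed under the update, because integer polynomials respect congruences. This proves one direction.

Conversely, let $I$ be a $\Z$-semi-linear separating invariant, and let $b+\mathcal L$ and $b'+\mathcal L'$ be lattice cosets occurring in $I$ and $\target$ respectively. Then $b-b'$ is nonzero in the finitely generated abelian group $\Z^{r+d}/(\mathcal L+\mathcal L')$. It therefore remains nonzero modulo some positive integer. Take for $m$ the product of these integers over all pairs of cosets.
\qed\end{proof}

When no exponentials arise, Ax's theorem applies. It states that one can decide whether a finite system of polynomial equations over $\Z$ is solvable in $\Z_p$ for every $p$, or equivalently modulo every integer~\cite{ax67,ax68}.

\begin{proposition}\label{prop:ax}
For $\Z$-semi-linear targets and any number of parameters, $\Z$-semi-linear invariant synthesis is decidable if every eigenvalue of $M$ over the algebraic closure of $\Q(t_1,\dots,t_r)$ is zero or a root of unity.
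\end{proposition}

\begin{proof}
Compute $e\ge1$ with $M^d(M^e-\mathrm{Id})^d=0$. For $0\le j<e\,d!$ and $n\in\N$,
\[
M^{d+j+e\,d!\,n}=M^{d+j}\sum_{i<d}\binom{d!\,n}{i}(M^e-\mathrm{Id})^i,
\]
and the right-hand side has entries in $\Z[t,n]$. So $\orbit$ is a finite union of images of integer polynomial maps. For one such image and one coset of $\target$, meeting modulo $m$ is a system of polynomial congruences. By Lemma~\ref{lem:modulus}, an invariant exists exactly when none of these finitely many systems is locally solvable.
\qed\end{proof}

Reachability is undecidable for these systems. Indeed, from $(1,1)$ the update $(x_1,x_2)\mapsto(x_1,Q(t)x_1)$ reaches $x_2=0$ exactly when $Q$ has an integer zero.

\subsection{Undecidability with one parameter}\label{sec:undec}

\begin{theorem}\label{thm:invariants}
There is a $d$ such that both $\Z$-semi-linear and $\N$-semi-linear invariant synthesis are undecidable for LDS of dimension $d$ with one parameter and a coordinate hyperplane as target. This holds even under the promise that the target is unreachable. With two parameters, one may take $d=11$.
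\end{theorem}

\begin{proof}
Let $P=\sum_{i\le B,\,j\le8}P_{i,j}(X)Y^iZ^j$ be monic of degree $8$ in $Z$, and let $L>\deg_XP$. The system $\mathcal S_P$ has a parameter $t$, and variables $v$, $w$ and $x_{i,j}$ for $0\le i\le B$ and $0\le j\le8$. Initially $v=w=x_{0,j}=1$, and the other variables are $0$. The simultaneous update is
\begin{align*}
x_{i,j}&\leftarrow t^j\sum_{l\le i}\binom il x_{l,j},\\
v&\leftarrow t^L(t^8x_{0,8}-x_{0,0})+\sum_{i,j}P_{i,j}(t)\,x_{i,j},\\
w&\leftarrow v-t^L(x_{0,8}-x_{0,0}).
\end{align*}
The target is the hyperplane $w=0$, and the dimension is $d=9(B+1)+2$.

Put $u_n(t)=P(t,n,t^n)$. After $n$ steps we have $x_{i,j}=n^it^{jn}$. Writing $v^{(n)}$ and $w^{(n)}$ for the values of $v$ and $w$ after $n$ steps, we obtain
\[
v^{(n+1)}=t^L(t^{8n+8}-1)+u_n(t),\qquad w^{(0)}=w^{(1)}=1,\qquad w^{(n+2)}=u_n(t).
\]
Reachability for the systems $\mathcal S_P$ is therefore decidable by Proposition~\ref{prop:global}. From now on let $P$ be the polynomial that Theorem~\ref{thm:two} assigns to $N$. By item~3 of that theorem, the target is unreachable.

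If $N\in H$, then by item~2 there is an $m$ that divides no reachable value of $w$. By Lemma~\ref{lem:modulus}, a $\Z$-semi-linear separating invariant exists.

If $N\notin H$, we show that not even an $\N$-semi-linear separating invariant exists. Suppose that $I$ is one. Write it as a Boolean combination of linear inequalities, and of linear congruences to a common modulus $m$. By item~1 there are $n,t_0\ge1$ with $m\mid u_n(t_0)$. Keep $n$ fixed, and let $t\equiv t_0\pmod m$ be large. Let $\mathbf s\in I$ be the state after $n+1$ steps, and obtain $\mathbf s'$ from it by subtracting $u_n(t)$ from the coordinate $v$.

Since $m\mid u_n(t)$, the states $\mathbf s$ and $\mathbf s'$ satisfy the same congruences modulo $m$. They also satisfy the same inequalities among those that do not involve $v$. In both states, $v$ is a monic polynomial in $t$ of degree $L+8n+8$, and every other coordinate is a polynomial in $t$ of smaller degree. For large $t$, an inequality that involves $v$ is therefore decided in both states by the sign of the coefficient of $v$. Hence $\mathbf s'\in I$. But the successor of $\mathbf s'$ has $w=0$, a contradiction.

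So in either domain an invariant exists if and only if $N\in H$.

For two parameters $t$ and $t'$, keep only the eleven variables $v,w,x_{0,0},\dots,x_{0,8}$, and replace $x_{i,j}$ by $t'^{\,i}x_{0,j}$ in the update of $v$. Then $w^{(n+2)}=P(t,t',t^n)$. Items~2 and~3 of Theorem~\ref{thm:two} still apply, and for $N\notin H$ we repeat the argument above with $t'=n$.
\qed\end{proof}

\section{Conclusions and Open Directions}

Ax's theorem does not survive the addition of one power $x^y$. As a result, the existence of porous invariants is undecidable for loops with no branching and no guards. Proposition~\ref{prop:ax} and Theorem~\ref{thm:invariants} together show that, for classes of parametric linear loops, decidability of reachability neither implies nor follows from decidability of $\Z$-semi-linear invariant synthesis.

The main question left open is the case without parameters: can one decide whether an integer linear recurrence has a zero modulo every integer? Our method does not reach it. We use the variable base to choose a different site at each prime while the exponent stays fixed, and constant bases do not offer this freedom. It would also be interesting to know whether one parameter suffices when the update matrix is diagonalisable, and how small the dimension in Theorem~\ref{thm:invariants} can be made.

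\end{document}
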